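# The symbiotic contact process in high dimensions: the limiting critical value and a bistable phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Yao bounded the critical value λ_c of the symbiotic contact process on ℤ^d. They conjectured that it equals the threshold λ_e for a nontrivial stationary distribution. We identify the common limit of these two values as d→∞. For μ<1/2 it is given by an equal-area rule, and the error is O(1/d). For all but finitely many such μ we prove that λ_c−λ_e is of order exactly 1/d. This disproves the conjecture.

## 1. Results

Each site x∈ℤ^d has a state ξ(x)=(a(x),b(x))∈{0,1}², recording the presence of species A and B. Let P average over the 2d neighbours. Species A is born at x at rate λPa(x). It dies at rate 1 if b(x)=0, and at rate μ∈(0,1] if b(x)=1. The rules for B are symmetric. The model is due to de Oliveira, dos Santos and Dickman [OSD].

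Let λ_c be the threshold for both species to survive from a single AB site. Let ρ(λ) be the density of A in the upper invariant measure, and put λ_e=inf{λ: ρ(λ)>0}. For μ=1 both thresholds equal the contact process value λ_CP≥1, which tends to 1 as d→∞ [L, Ch. VI].

**Previous results.** The best rigorous results I know are those of Durrett and Yao [DY]. For d≥2 they proved

$$\sqrt{\mu/2}-\mu/4\le\lambda_c\le\lambda_{CP},\qquad \lambda_c\le 40d\sqrt\mu\quad\text{if }\mu<1/1600 .$$

They also showed that if λ_c<λ_CP, then the process dies out at λ_c. In that sense the transition is continuous. They conjectured that λ_c<λ_CP whenever μ<1, and that λ_e=λ_c. The analogous equality is known for the two-stage contact process, which is additive; see [CS].

Nonrigorously, mean-field theory gives the threshold 2√(μ(1−μ)) for μ<1/2 [OSD], and a discontinuous transition in high dimensions is conjectured in [SF]. For the related quadratic contact process, simulations and truncated master equations predict a bistable window of width of order 1/d [WLE].

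**New results.** Put

$$\phi(\alpha)=\frac{\alpha(\mu+\alpha)}{Y},\qquad Y=\mu+2\mu\alpha+\alpha^2 .$$

For μ<1/2, let α_* be the unique positive solution of

$$2\int_0^{\alpha}\phi=\alpha\phi(\alpha),\qquad\text{and set}\quad u_*=\phi(\alpha_*),\quad \lambda_*=\alpha_*/u_* .$$

**Theorem 1.** For each μ∈(0,1/2) there is a constant C such that, for all large d,

$$|\lambda_c-\lambda_*|\le C/d,\qquad |\lambda_e-\lambda_*|\le C/d .$$

For μ∈[1/2,1], both critical values tend to 1.

**Theorem 2.** For every μ∈(0,1/2) outside a finite set there are θ₁<θ₂ with the following property. For all large d and all

$$\lambda\in\Big[\lambda_*+\frac{\theta_1}{2d},\ \lambda_*+\frac{\theta_2}{2d}\Big],$$

the process dies out almost surely from every finite configuration, while ρ(λ)=u_*+o(1) as d→∞. In particular, c/d≤λ_c−λ_e≤C/d for some c,C>0.

We have 2√(μ(1−μ))<λ_*<1, so the limit is not the mean-field threshold. As μ→0, λ_*/√μ→2.175…, whereas the lower bound of [DY] has constant 0.707…. Theorem 1 proves the first conjecture of [DY] for μ<1/2 and large d. Theorem 2 disproves the second, and shows that the stationary density is already macroscopic below λ_c.

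The required dimension depends on μ and is not made explicit. I do not prove that ρ jumps exactly at λ_e for fixed d.

**Method and credit.** Section 2 shows that conditional means, taken with time lag √d, obey a mean-field equation with an explicit 1/d correction. Section 3 turns this into local growth rules. Section 4 proves a version of Toom's stability theorem [T] by renormalization in the style of Bramson and Gray [BG]. Section 5 grows droplets face by face, following an idea of Schonmann [S]. Section 6 shows that the 1/d correction depends on the direction of a front, which is the mechanism proposed in [WLE]. Equal-area rules are known for particle systems with fast stirring [DN]. There is no stirring here.

## 2. A corrected mean-field equation

### 2.1 Preliminaries

Fix μ<1/2 and θ∈ℝ. Put n=2d, τ=√d and λ=λ_*+θ/n, and take d large. Except in Section 5, constants do not depend on d. Initial configurations are deterministic, and estimates are uniform in them. Balls B(x,r) use the supremum norm. We write σ=a+b and u^s(x,t)=E s_t(x) for s∈{a,b}. The functions u^s are 1-Lipschitz in t.

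We use the monotone graphical construction. Each species has arrows at rate λ/n on each directed edge and sure death marks at rate μ. It also has conditional death marks at rate 1−μ, which act only when the other species is absent. Counting paths gives

$$\mathbb E\sum_y e^{|y-x|}\,\mathbf 1\{\text{an arrow path joins }(y,0)\text{ to }(x,t)\}\le e^{6t}.\tag{1}$$

A single site with birth rates α,β has generator Q₀+αQ_a+βQ_b. Even with time-dependent rates, this chain is monotone in the rates and forgets its initial state up to an error 2e^{−μt}. For β=α call the generator Q^α. It is reversible for π_α=(μ,μα,μα,α²)/Y, and π_α(a)=φ(α). We have

$$\phi'=\frac{\mu(\mu+2\alpha+\alpha^2)}{Y^2},\qquad \phi''=\frac{2\mu\,[\mu(1-2\mu)-3\mu\alpha-3\alpha^2-\alpha^3]}{Y^3}.$$

So φ is first convex and then concave. The function 2∫₀^αφ−αφ(α) vanishes at 0 together with its derivative, has second derivative −αφ″, and tends to ∞. It therefore has a unique positive zero α_*, which is simple.

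Equal areas force a zero of φ(α)−α/λ_* in (0,α_*), besides 0 and α_*. By Rolle's theorem these three zeros are simple and are the only nonnegative ones. Hence λ_*φ′<1 at 0 and at α_*. In particular λ_*<1. Also

$$\alpha/\phi(\alpha)=(\alpha+\mu)+\frac{\mu(1-\mu)}{\alpha+\mu}$$

has nonzero derivative at α_*, so λ_*>2√(μ(1−μ)).

Extend φ from [0,1] affinely to an increasing C¹ bijection φ̄ of ℝ. Put

$$m(u)=\bar\phi^{-1}(u)/\lambda_*,\qquad V(u)=\int_0^u(m(r)-r)\,dr .$$

Then V≥0 vanishes only at 0 and u_*, and V″>0 at both points.

### 2.2 Concentration

Let ∇F(z) be the largest change in F caused by changing site z. Let S_t be the semigroup of the process. Put γ=μ²/2 and g_t=e^{−γt}e^{2tP}.

**Lemma 1.** We have ∇S_tF≤2g_t∇F. For t≤3τ,

$$\sum_z g_t(x,z)g_t(y,z)\le Ce^{-2\gamma t}(2t/d)^{|x-y|_1}.$$

*Proof.* Couple two copies graphically. Give a site distance 0, 1 or 1+μ/2 according as the copies differ there in 0, 1 or 2 species. Death marks produce drift at most −μ/2 from distance 1, and at most −μ² from distance 1+μ/2. An arrow increases the distance only if it starts at a disagreement, and then by at most 1. So the mean distance D satisfies ∂_tD≤(2P−γ)D, which gives the first claim.

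For the second, e^{4tP}(0,x)=∏_i I_{|x_i|}(4t/d), and the Bessel functions satisfy I_k(r)≤(r/2)^k e^{r²/4}. ∎

The flip rate at z is at most σ(z)+Pσ(z). The bracket of the martingales S_{t−r}F(ξ_r) therefore gives, for t≤3τ,

$$|\mathrm{Cov}(F(\xi_t),F'(\xi_t))|\le4\int_0^t\sum_z\mathbb E[(\sigma+P\sigma)_{t-r}(z)]\,(g_r\nabla F)(z)\,(g_r\nabla F')(z)\,dr,\tag{2}$$

and hence

$$|\mathrm{Cov}(F(\xi_t),F'(\xi_t))|\le C\sum_{x,y}\nabla F(x)\nabla F'(y)\,n^{-\min(|x-y|_1,2)}.\tag{3}$$

A martingale with jumps at most h and predictable variation at most h² moves by more than rh with probability at most 2e^{1−r}. Taking h=Cn^{−1/2} and h=Ce^{−γτ} respectively, we get

$$\mathbb P\big(|Ps_t(x)-Pu^s(x,t)|>\tfrac12n^{-1/4}\big)\le Ce^{-cn^{1/4}}\qquad(t\le3\tau),\tag{4}$$

$$\mathbb P\big(|\mathbb E[s_t(x)\mid\xi_\tau]-u^s(x,t)|>n^{-3}\big)\le\exp(-e^{c\tau})\qquad(2\tau\le t\le3\tau).\tag{5}$$

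We say that an event holds *overwhelmingly* if it fails with probability at most exp(−e^{cτ}). This survives a union bound over n^{Cn} events.

### 2.3 The correction term

Let π=π_α and π′=π_{α′}. For functions f,f′ of one site define

$$\Sigma(f,f')=\sum_{s}\big[\pi(Q_sf)\,\mathrm{Cov}_{\pi'}(s,f')+\mathrm{Cov}_\pi(s,f)\,\pi'(Q_sf')\big],$$

$$\chi(f,f')=\int_0^\infty\Sigma(e^{tQ^\alpha}f,e^{tQ^{\alpha'}}f')\,dt,\qquad G(\alpha,\alpha')=\sum_s\chi(Q_s\zeta,s),$$

where −Q^αζ=σ/2−φ(α). Modulo constants, these objects solve invertible linear systems. So G is rational in (μ,α,α′), with no poles for 0<μ<1 and α,α′≥0.

**Lemma 2.** Let w:ℤ^d→[0,1], α_y=λPw(y) and t∈[2τ,3τ]. Suppose

$$u^a,u^b\ge w-n^{-2}\quad\text{on }B(x,2)\times[t-\tau,t].\tag{6}$$

(a) Then u^s(x,t)≥φ(α_x)−C₀/n, where C₀ depends only on μ.

(b) Fix ε>0. Suppose also that α_y≥ε and |w(y)−φ(α_y)|≤n^{−1/2} for y=x and for all its neighbours. Then, for large d,

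$$u^s(x,t)\ge\phi(\alpha_x)+\frac1n\Big(\lambda^2\sum_yP(x,y)G(\alpha_x,\alpha_y)-\varepsilon\Big).$$

If instead u^a,u^b≤w+n^{−2}, the corresponding upper bounds hold, with +C₀ and +ε.

*Proof.* Let p_x be the law of ξ(x), and let c_{xy}(f,f′)=Cov(f(ξ(x)),f′(ξ(y))). Let Q^x be the single-site generator with the *driving rates* λPu^a(x,·) and λPu^b(x,·). Let T_{r,t} be its propagator. The full generator sends f(ξ(x)) to

$$Q^xf+\lambda\sum_s\big(Ps(x)-Pu^s(x)\big)Q_sf .$$

Duhamel's formula gives

$$u^s(x,t)=p_x^{t-\tau}(T_{t-\tau,t}s)+\lambda\int_{t-\tau}^t\sum_{s',y}P(x,y)\,c^r_{xy}(Q_{s'}T_{r,t}s,\,s')\,dr.\tag{7}$$

By monotonicity, the first term is at least φ(α_x)−Cn^{−2}. By (3), the integrand is O(e^{−μ(t−r)}/n). This proves (a).

For neighbours x,y we claim

$$\partial_t\,nc_{xy}(f,f')=nc_{xy}(Q^xf,f')+nc_{xy}(f,Q^yf')+\lambda\Sigma_{xy}(f,f')+O(n^{-1/4}),\tag{8}$$

where Σ_{xy} is Σ with p_x,p_y in place of π,π′. In Ps(x)−Pu^s(x), the summand coming from y produces the first half of Σ_{xy}, up to O(1/n). Truncate the remaining sum at ±n^{−1/4}; by (4) the cost is negligible. Its product F with Q_sf(ξ(x)) satisfies ∇F(x)≤Cn^{−1/4}. Otherwise F depends only on the other neighbours of x, where ∇F≤C/n. These sites are at ℓ¹-distance 2 from y. So (3) gives Cov(F,f′(ξ(y)))=O(n^{−5/4}). Exchanging x and y proves (8).

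Suppose now that (b) fails along a sequence d→∞. We use the following fact.

(∗) *Let y be x or a neighbour of x. If u^s(y,t)≤φ(α_y)+o(1) for one species s, then both driving rates at y equal α_y+o(1) on [t−T,t], for each fixed T.*

Indeed, the rates are Lipschitz in time and at least α_y−o(1). Take a subsequential limit, and couple the resulting chain above the stationary one. If either rate exceeds α_y somewhere, then with positive probability s is present at the final time in the upper chain only. This happens through an extra birth of s, or through an extra birth of the other species which shields s from a conditional death mark. The second case uses α_y≥ε and μ<1. Since the integral in (7) is O(1/n), this proves (∗).

By (∗) at x, we have P(u^a(·,t)−w)(x)→0. By (6), all but a vanishing fraction of the neighbours y therefore satisfy u^a(y,t)≤φ(α_y)+o(1). So (∗) applies to these neighbours too.

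For such y, on bounded time intervals before t, the laws p_x,p_y are within o(1) of π_{α_x},π_{α_y}. Equation (8) and exponential forgetting then give nc_{xy}=λχ+o(1). For the other neighbours, nc_{xy} is bounded. Insert this into (7). By the symmetry between the species, we may replace T_{r,t}s by T_{r,t}σ/2 in the limit. The second term of (7) is then n^{−1}(λ²∑_yP(x,y)G(α_x,α_y)+o(1)), a contradiction.

The upper bounds are proved in the same way, with the stationary chain as the upper chain in (∗). ∎

### 2.4 Barriers

For a configuration ξ, erase all particles outside B(x,n) and start the process from the result. Let U⁻_ξ(x) and U⁺_ξ(x) be the minimum and maximum of u^s(x,t) over s∈{a,b} and t∈[τ,2τ]. These are increasing local functions of ξ. By (1), the erasure changes u^s(x,t) by at most e^{−n/2}.

For functions 0≤w≤w̃≤1, write w↗w̃ if (6) implies u^a(x,t),u^b(x,t)≥w̃(x)+n^{−2} at every x with w̃(x)>0. Define w↘w̃ symmetrically, for w̃≤w, at the sites with w̃(x)<1.

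**Lemma 3.** If w↗w̃ and U⁻≥w on B(x,n⁴) at time 0, then overwhelmingly U⁻(x)≥w̃(x) at time τ. The same holds for ↘ and U⁺, with the inequalities reversed.

*Proof.* We have u^s≥w−n^{−2} on B(x,n⁴)×[τ,2τ]. Advance time in steps of length n^{−3}, using the definition of ↗ and the Lipschitz bound. Each step shrinks the radius by 2. We obtain u^s≥w̃+n^{−2}/2 wherever w̃>0, on the remaining ball, throughout [2τ,3τ]. Now apply (5) on a time grid of mesh n^{−3}. ∎

Fix a sufficiently small δ>0, depending only on μ. By Lemma 2(a) there is C₂=C₂(θ) such that constant functions c satisfy

$$\begin{aligned}&c\nearrow c+n^{-2}&&\text{for }c\in[u_*-\delta,\ u_*-C_2/n],\\ &c\searrow c-n^{-2}&&\text{for }c\in[C_2/n,\ \delta]\cup[u_*+C_2/n,\ 1].\end{aligned}\tag{9}$$

Iterating from c=1 shows that ρ(λ)≤u_*+o(1).

Put C₁=C₀+1+max_{[0,1]}φ′. We shall also use the following:

$$\text{if }0\le c\le\phi(\lambda c)-C_1/n,\text{ then }U^-\ge c\text{ for the all-}AB\text{ configuration.}\tag{10}$$

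Indeed, apply (7) on [0,t]. As long as u^s≥c up to time t, it gives u^s≥c+1/n at time t.

**Lemma 4.** If U⁺≤δ on B(0,n⁹) at time 0, then the origin is occupied at time 4n⁴τ with probability at most e^{−n³}.

*Proof.* By (9) and Lemma 3, overwhelmingly U⁺≤δ on B(0,n⁹/2) at all times kτ with k≤4n⁴. Let x∈B(0,n⁹/4) and 4τ≤t≤4n⁴τ. Let e* be the supremum of Eσ over B(x,n⁴)×[t−4τ,t].

For r∈[t−2τ,t], condition on ξ_{kτ}, where r−kτ∈[τ,2τ]. The conditional mean of σ_r(x) is overwhelmingly at most 3δ. Bound the conditional covariance of σ_r(x) and Pσ_r(x) by (2). The kernel there has total mass O(1/n), and an exponentially small tail outside B(x,n⁴−1). Hence

$$\mathbb E[\sigma_r(x)P\sigma_r(x)]\le(3\delta+C/n)e^*+e^{-n^4/2}.$$

At the site x, the generator gives

$$\partial_r\mathbb E[ab]\le-2\mu\mathbb E[ab]+\mathbb E[\sigma P\sigma],\qquad \partial_r\mathbb E\sigma\le-\mathbb E\sigma+\lambda P\mathbb E\sigma+2\mathbb E[ab].$$

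Integrate each over a time τ. Since δ is small, we obtain

$$\mathbb E\sigma_t(x)\le\tfrac12(1+\lambda_*)e^*+Ce^{-n^4/2}.$$

Iterating n⁴ times proves the lemma. ∎

## 3. Local growth rules

Put Θ=n¹⁴τ, R=n²⁰ and p=e^{−n²}. We use translation-covariant notions of a *good* site x, depending only on the configuration in B(x,R/4). They are of two kinds.

- An *active* notion is increasing, holds for the all-AB configuration, and implies that both species are present in B(x,R/4).
- A *vacant* notion is decreasing, holds for the empty configuration, and implies that x is empty.

Let 𝒲={2e_i}∪{e_i±e_j: i<j}. This set has d² elements. Any two distinct neighbours of a site differ by an element of ±𝒲. We consider two rules for when x is *supported*.

- **(Z)** The site x is good, or for each ω∈𝒲 at least one of x±ω is good.
- **(F)** For at least one choice of sign, all y∈B(x,R) with ±v·(y−x)≥1 are good. Here v is a fixed vector with 1≤|v|₁≤R.

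A notion *obeys* a rule if every site supported at time 0 is good at time Θ with probability at least 1−p.

### 3.1 Droplets

**Proposition 5.** There is θ₀>0 such that some active notion obeys (Z) for θ=θ₀, and some vacant notion obeys (Z) for θ=−θ₀.

*Proof.* For θ=±θ₀ put

$$V_n(u)=\int_0^u\big(\lambda^{-1}\bar\phi^{-1}(r\pm C_1/n)-r\big)\,dr .$$

Then V_n′=V′+O(1/n). Moreover nV_n(u_*) converges to −θu_*²/(2λ_*) plus a term that does not depend on θ₀. Choose θ₀ so large that ∓V_n(u_*)≥1/n. Let Λ be a cube of side n² containing 0, and put

$$\mathcal E(w)=\sum_{x\in\Lambda}V_n(w(x))+\frac1{2n}\sum_{\text{edges }xy}(w(x)-w(y))^2 .$$

*Active case.* Let w₀ minimize ℰ among functions with values in [0,1] that vanish outside Λ. The function u_*1_Λ has negative energy, so w₀≢0. First variation gives

$$w_0\le\phi(\lambda Pw_0)-C_1/n\quad\text{wherever }w_0>0.\tag{11}$$

Call x good if U⁻≥w₀(·−x). By (10) with c=max w₀, this is an active notion. Since w₀↗w₀, a good site overwhelmingly stays good at times τ,2τ,…,Θ.

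Now suppose that for each ω∈𝒲 the site ω̄ is good, where ω̄ is ω or −ω. Then

$$U^-\ge w:=\min\Big(w_0,\ \max_\omega w_0(\cdot-\bar\omega)\Big).$$

For each level h, the set {w<h≤w₀} cannot contain both y and y+ω̄, because w(y+ω̄)≥min(w₀(y+ω̄),w₀(y)). So this set contains at most one neighbour of any site. Integrating over h gives Pw≥Pw₀−1/n. By (11) and the choice of C₁, w↗w₀. Thus 0 is overwhelmingly good at time τ, and hence at time Θ.

*Vacant case.* Minimize ℰ with value 1 outside Λ. The minimizer satisfies w₀≥φ(λPw₀)+C₁/n wherever w₀<1. Comparison with the function that vanishes on Λ gives a site where V_n(w₀)≤n^{−2}. For u∈[δ,1],

$$V_n(u)\ge 1/n+c(u-u_*)^2-C|u-u_*|/n>n^{-2}.$$

So w₀≤δ at that site. Replace w₀ by a minimum of its translates, so that w₀≤δ on B(0,n⁹). This preserves the inequality for w₀.

Call x good if it is empty and U⁺≤w₀(·−x). The argument of the active case, with the order reversed, applies to the bound on U⁺. Lemma 4 then shows that x is empty at time Θ, with the required probability. ∎

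### 3.2 Fronts

A *kernel* is a smooth even probability density J on ℝ that is positive exactly on a bounded open interval. We use the following theorem [BFRW, Y]. Suppose f is smooth and has three consecutive simple zeros, the outer two stable. Then u_t=J∗u−u+f(u) has a monotone travelling wave joining the outer zeros.

Apply it to f=−V′. The speed is zero: otherwise, multiplying the wave equation by the derivative of the profile and integrating would contradict V(0)=V(u_*). So for each J we may fix a nondecreasing *wave* w with

$$m(w)=J*w,\qquad w(-\infty)=0,\quad w(\infty)=u_* .\tag{12}$$

By (12), w is smooth with bounded derivatives, and w′>0. It converges exponentially at both ends, because J has compact support and m′>1 at 0 and u_*. Put α=λ_*J∗w, so that w=φ(α), and define

$$\Gamma(x)=\int J(y)G(\alpha(x),\alpha(x+y))\,dy,\qquad I(J)=\int\Gamma\,d\alpha,\qquad \theta(J)=-\frac{2\lambda_*^2}{u_*^2}I(J).$$

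**Proposition 6.** For a suitable v the following holds. If θ>θ(J), the active notion "U⁻(x)≥u_*−δ" obeys (F). If θ<θ(J), the vacant notion "U⁺(x)≤δ and x is empty" obeys (F).

*Proof.* **Step 1: a linear inequality.** Let Kψ=λ_*φ′(α)J∗ψ, acting on C[−∞,∞]. We claim that if f∈C[−∞,∞] and ∫f dα>0, then Kψ−ψ+f>0 on [−∞,∞] for some ψ.

If not, the Hahn–Banach theorem gives a probability measure ν with νK=ν and ν(f)≤0. It has no mass at ±∞, since λ_*φ′<1 there. So it has a continuous density. The density α′/α_* is also invariant.

Let h be the positive part of the difference of these two densities. Then h≤hK. Pairing with w′=Kw′>0 forces h=hK. Hence h is either zero or everywhere positive. Both densities have mass one, so h=0. But then ν(f)>0, a contradiction.

**Step 2: a moving barrier.** Cut the support of J into n intervals of mass 1/n. Let ±v₁,…,±v_d be their barycentres. On uniformly continuous functions of v·x, the operator P acts as J∗ up to an error o(1). On w the error is o(1/n), since the squared lengths of the intervals have sum o(1).

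Let θ>θ(J), and put f₀=θαφ′(α)/λ_*+λ_*²Γ. Since ∫₀^{u_*}m=u_*²/2, we have ∫f₀ dα>0. Put

$$M=\|f_0\|_\infty+\|\Gamma\|_\infty+C_0+C_2+1 .$$

Choose a continuous f≤f₀ that equals −M outside a compact interval and has ∫f dα>0. Step 1 gives ψ and ε>0 with Kψ−ψ+f≥4ε. In particular ψ(±∞)<−M. For functions of v·x+r, uniformly in x and r,

$$\phi\big(\lambda P(w+\psi/n)\big)=w+\frac1n\Big(K\psi+\frac{\theta\alpha\phi'(\alpha)}{\lambda_*}+o(1)\Big).$$

Set w_n=(w+ψ/n)₊. Use Lemma 2(b) on the compact interval and Lemma 2(a) outside it. This gives

$$w_n(v\cdot x+r)\ \nearrow\ \big(w+(\psi+\varepsilon)/n\big)_+(v\cdot x+r)\ \ge\ w_n(v\cdot x+r+n^{-2}).\tag{13}$$

Also w_n≤u_*−C₂/n everywhere, and w_n=0 on (−∞,−n].

For θ<θ(J), reverse the signs and take w_n=w+ψ/n. This is an upper barrier moving the other way. It satisfies w_n≥C₂/n everywhere, and w_n≥u_*+C₂/n on [n,∞).

**Step 3: the rule.** We apply Lemma 3 at most n¹⁴ times. This loses at most n¹⁸ of the radius R, so all statements below concern the remaining ball.

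In the active case, suppose the sites with v·y≥1 are good. By (9), after n² applications we have U⁻≥u_*−C₂/n where v·y≥n⁸. Thus U⁻≥w_n(v·y−n⁹). By (13), the remaining applications advance this profile by at least n¹²/2. So 0 is good at time Θ.

In the vacant case, suppose the sites with v·y≤−1 are good. By (9), after n² applications we have U⁺≤u_*+C₂/n everywhere, and U⁺≤C₂/n where v·y≤−n⁸. Thus U⁺≤w_n(v·y+n⁹). Moving this barrier gives U⁺≤δ on B(0,n⁹) at time Θ−4n⁴τ and afterwards. Now apply Lemma 4.

Reflection in the origin handles the opposite half-spaces. ∎

## 4. Stability

Fix a notion that obeys (Z) or (F). A point (x,k)∈ℤ^{d+1} is *bad* if k<0, or if x is not good at time kΘ. A bad point with k≥1 is an *error* if x was supported at time (k−1)Θ.

Join (x,k) to (y,k−1) by a *link* if |x−y|≤R, or if an arrow path joins (y,(k−1)Θ) to (x,kΘ). A *trail in Z*⊂ℤ^d is a sequence of linked bad points, running backwards in time, with all its sites in Z. For a vacant notion, the ancestors of any particle form a trail in ℤ^d back to time 0.

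Define scales by

$$\ell_0=1,\qquad M_j=2^jR^6,\qquad \ell_{j+1}=M_j\ell_j,\qquad D_j=5R\ell_j .$$

We use three properties of a point z=(x,k).

- It is *j-deep* (in Z) if a trail of ℓ_j points starts at z.
- It is *j-fast* if some sequence of at most ℓ_j links from z leaves B(x,2Rℓ_j).
- It is *0-flawed* if it is an error. It is *(j+1)-flawed* if B(z,D_{j+1}) contains a j-fast point, or two j-flawed points more than 5D_j apart.

Let ℬ_j(z) be the event that B(z,D_{j+1}) contains a j-flawed or j-fast point. We claim

$$\mathbb P(\mathcal B_j(z))\le\exp(-n2^j).\tag{14}$$

By (1), a point is j-fast with probability at most

$$\big((2R+1)^de^R+e^{6\Theta}\big)^{\ell_j}e^{-2R\ell_j}\le e^{-R\ell_j/2}.$$

This event depends only on arrows within distance D_j of the point.

Next, condition on the past before step k. By (1), erasing the marks outside B(x,R) during that step changes the goodness of x only on a local event of probability at most p. So an error at (x,k) implies an event of conditional probability at most 3p, determined by the marks in B(x,R) during that step.

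Unfolding the definition of a j-flawed point z gives a tree whose leaves are errors and fast points. The leaves use disjoint space-time boxes, all within distance 2D_j of z. Condition on the marks used by the fast leaves, and then reveal the other marks step by step. This shows that the bounds for the leaves multiply.

Put N_j=(2D_j+1)^{d+1}, p₀=3p and p_{j+1}=2N_{j+1}²p_j². Since e^{−Rℓ_j/2}≤p_j², summing over trees shows that z is j-flawed with probability at most p_j. As log N_j≤Cn(j+1)² log n, we get p_j≤exp(−n²2^{j−1}). This proves (14).

For z=(x,k) write v·z=v·x. We use the following hypothesis, in which |v|₁≤R.

**(H)** Every bad point z in Z that is not an error is linked to bad points z⁺,z⁻ in Z, one step earlier, with v·z⁺≥v·z+1 and v·z⁻≤v·z.

**Lemma 7.** Assume (H), with a single v, on B(z,2D_j). Suppose z is j-deep and not j-flawed. Then trails of ℓ_j links lead from z to j-deep points z^± with

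$$v\cdot(z^+-z)\ge(1-\epsilon_j)\ell_j,\qquad v\cdot(z^--z)\le\epsilon_j\ell_j .$$

Here ε₀=0 and ε_{j+1}=ε_j+3R⁵/M_j, so that ε_j≤1/4.

*Proof.* The case j=0 is (H). Assume the case j, and call the resulting trails + blocks and − blocks. Let z be (j+1)-deep and not (j+1)-flawed.

Inside B(z,D_{j+1}), any ℓ_j links move at most 2Rℓ_j, and so change v·z by at most 2R²ℓ_j. The j-flawed points in this ball form a set A of diameter at most 25Rℓ_j.

Fix a sign. We build a trail of 2M_j blocks from z, all of that sign except for at most b=R³ of them. Let i<2M_j be the largest index such that A has a point exactly iℓ_j steps before z. If there is no such index, there is no obstruction.

If i<b, use the trail witnessing that z is (j+1)-deep for the first b blocks. This reaches a j-deep point beyond A.

Otherwise use the chosen sign up to index i+1−b. From there, consider the continuation by + blocks and the continuation by − blocks. If both met A, each would do so after between b−25R−1 and b blocks. Their v-coordinates there would then differ by at least

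$$\big(\tfrac34(b-25R-1)-\tfrac14b\big)\ell_j>25R^2\ell_j ,$$

which is impossible within A. So one of the two continuations passes A.

In both cases, now resume the chosen sign. The point reached after M_j blocks is (j+1)-deep. The exceptional blocks cost at most b(2R²+1)ℓ_j≤3R⁵ℓ_j. ∎

If (H) holds on every ball of radius 2D_j centred in Z, applying Lemma 7 repeatedly gives

$$z\text{ is }j\text{-deep and }\mathcal B_j(z)\text{ fails}\ \Longrightarrow\ z\text{ is }(j+1)\text{-deep}.\tag{15}$$

**Proposition 8.** If θ>θ(J), then ρ(λ)=u_*+o(1). If θ<θ(J) and d is large, the process dies out from every finite configuration.

*Proof.* By Proposition 6, (H) holds with Z=ℤ^d.

In the first case, start from all AB. No point at time 0 is bad, so trails from positive times are finite. By (14) and (15), each point at a positive time is bad with probability at most ∑_j exp(−n2^j)=o(1). Hence ρ≥u_*−δ−o(1), where δ is arbitrarily small. The upper bound was noted after (9).

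In the second case, only finitely many points at time 0 are bad. An occupied point (x,ℓ_j) is j-deep. If it were not j-flawed, Lemma 7 would give two bad points at time 0 whose v-coordinates differ by at least ℓ_j/2. This is impossible for large j. So (x,ℓ_j) is occupied with probability at most exp(−n2^j). Sum this over |x|≤Rℓ_j, and use (1) for the other sites. The probability of survival to step ℓ_j tends to 0. ∎

## 5. Growth of droplets

In this section d is fixed and large, and constants may depend on it. Fix a notion obeying (Z). For a vector **L**=(L_ω) of positive integers, define the zonotope

$$Z(\mathbf L)=\mathbb Z^d\cap\Big\{\sum_{\omega\in\mathcal W}t_\omega\omega:\ t_\omega\in\mathbb R,\ |t_\omega|\le L_\omega\Big\}.$$

Write **L**−1_ω for **L** with its ω-coordinate lowered by one.

**Lemma 9.** There is an integer C_d such that the following hold for x∈Z(**L**) and r≥1.

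(a) If all L_ω≥C_d r, then (H) holds for Z(**L**) on B(x,r), with a single v.

(b) If x has a representation with |t_ω|≤L_ω−C_d r, then Z(**L**)∩B(x,r)⊂Z(**L**−1_ω).

*Proof.* All these zonotopes are defined by inequalities ν·y≤∑L_ω|ν·ω|, with ν in a fixed finite set of integer vectors. The slack at x is

$$\sum_\omega\big(L_\omega|\nu\cdot\omega|-t_\omega\,\nu\cdot\omega\big),$$

a sum of nonnegative terms.

For (b), an inequality with ν·ω=0 is unchanged when L_ω is lowered. Every other inequality has slack at least C_d r at x.

For (a), take the representation of x that minimizes ∑t_ω². Lagrange multipliers give a vector y₀ such that t_ω is y₀·ω truncated to [−L_ω,L_ω]. Let v be a signed permutation of (1,…,d) whose coordinates have the same signs and order of absolute values as those of −y₀, with ties broken arbitrarily. Then |v·ω|≥1 and t_ω(v·ω)≤0 for all ω.

Let ω̄=±ω have v·ω̄≥1. Every inequality with ν·ω̄>0 has slack at least L_ω at x. Hence y+ω̄∈Z(**L**) for all y∈Z(**L**)∩B(x,r). If (y,k) is bad and not an error, rule (Z) shows that (y,k−1) and some (y+ω̄,k−1) are bad. These serve as z⁻ and z⁺. ∎

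Let L be large. For i≤d² put

$$j_0=\lceil(\log\log L)^2\rceil,\qquad j_{i+1}=j_i^3,\qquad h=\ell_{j_0},\qquad \varepsilon=\exp(-2^{j_0}),$$

$$r_i=2C_dD_{j_i},\qquad T_i=\lfloor\exp(2^{j_{i+1}})\rfloor .$$

Since log D_j=O(j²), we have r_i=L^{o(1)}. Each of h, exp(r_i^{d+1}) and LT_{i−1} is T_i^{o(1)}. The number ε decays faster than any power of L.

Time is now counted in steps of length Θ. Say that [k,k+h] is *crossed* if a trail in Z(**L**) runs from step k+h to step k. Let Φ_**L**(ξ) be the probability, starting from ξ, that [0,h] is crossed. This function increases with **L**. It is monotone in ξ, in the direction opposite to goodness. Call **L** *established* for ξ if Φ_**L**(ξ)≤√ε.

**Lemma 10.** Suppose r_{i+1}≤L_ω≤L+1 for all ω, and k≤T_i. Then

$$\mathbb E\,\Phi_{\mathbf L}(\xi_{k\Theta})\le\Phi_{\mathbf L}(\xi_0)+\varepsilon .$$

If also k≥h, then **L** fails to be established at step k with probability at most Φ_**L**(ξ₀)+√ε.

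*Proof.* By (14), except with probability ε, both of the following hold:

- no event ℬ_j(z) occurs with j≥j₀ and z∈Z(**L**)×{k+h};
- no point of Z(**L**)×[0,k+h] is j_{i+1}-flawed.

In that case, the start of a crossing of [k,k+h] is j_{i+1}-deep, by (15) and Lemma 9(a). Repeated use of Lemma 7 gives a trail from it to time 0, so [0,h] is crossed too.

Thus the probability that [k,k+h] is crossed while [0,h] is not is at most ε. Both claims follow from the Markov property, the second also using Markov's inequality. ∎

**Lemma 11.** Let S⊂𝒲 be nonempty, and put i=|𝒲∖S|. Suppose r_{i+1}<L_ω≤L+1 for all ω. Suppose that initially **L**−1_ω is established for each ω∈S. Then **L** is established at step T_i, except with probability L^C√ε.

*Proof.* We use induction on i. Call the vectors **L**−1_ω, for ω∈S, the *floors*. Obtain **L**⁰ from **L** by lowering each coordinate outside S to r_i+1.

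**Corners.** Call x∈Z(**L**⁰) a *corner site* if it has a representation with |t_ω|>L_ω−r₀ for all ω∈S. The corner sites lie in at most 2^{|S|} balls of radius Cr_i.

A crossing that starts at a point which is not j₀-fast has diameter at most D_{j₀}. If it ends at a site that is not a corner site, then by Lemma 9(b) it lies in the zonotope of a floor. Hence, whenever all corner sites are good,

$$\Phi_{\mathbf L^0}\le\sum_{\omega\in S}\Phi_{\mathbf L-1_\omega}+\varepsilon.\tag{16}$$

**A seed.** Suppose the floors are established. We claim that all corner sites are good one step later with probability at least q=exp(−r_i^{d+1}).

For a vacant notion, require sure death marks for both species, and no incoming arrows, on the R-neighbourhood of the corner sites.

For an active notion, both species are present within distance 3Rh of every site of a floor. Otherwise, by (1), the vertical trail at that site would cross [0,h] with probability at least 1/2. Each corner site is within bounded distance of such a site. Now forbid deaths in balls of radius Cr_i, and prescribe arrows along spanning trees to fill these balls with AB. This has probability at least exp(−Cr_i^d log r_i)≥q.

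An attractive spin system started from a deterministic configuration has positive correlations at every time, by Harris's theorem [L, Ch. II]. So conditioning on good corner sites does not increase the mean of ∑_{ω∈S}Φ_{**L**−1_ω}. By Lemma 10 this mean is at most 2|S|√ε. Markov's inequality and (16) show that, with probability at least q/2, the next configuration satisfies

$$\Phi_{\mathbf L^0}+\sum_{\omega\in S}\Phi_{\mathbf L-1_\omega}\le C\sqrt\varepsilon.\tag{17}$$

By Lemma 10 and Markov's inequality, except with probability C√ε, the floors are established at no fewer than T_i/4 steps before T_i/2. Hence (17) holds at some stopping time at most T_i/2+1, except with probability C√ε+(1−q/2)^{T_i/4}.

**Filling the face.** Restart at this stopping time and wait h steps. By Lemma 10, **L**⁰ is then established, except with probability C√ε. If i=0, then **L**⁰=**L**.

If i>0, raise the coordinates outside S one unit at a time until **L** is reached. To raise the coordinate ω′, apply the induction hypothesis with S∪{ω′}. The floor for ω′ is the vector just obtained. The other floors are dominated by the original floors, which are established at the required steps by Lemma 10.

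There are at most d²L such moves, each taking T_{i−1} steps. In total they take o(T_i) steps. A last application of Lemma 10 brings us to step T_i. Adding the failure probabilities proves the lemma. ∎

**Proposition 12.** If an active notion obeys (Z), the process survives from a single AB site. If a vacant notion obeys (Z), then ρ(λ)=0.

*Proof.* Apply Lemma 11 with |S|=1 a total of d² times. This passes from (L,…,L) to (L+1,…,L+1). When L increases, h does not decrease, so Lemma 10 lets us pass to the new values of h and ε. The failure probabilities are summable in L.

Start with all of Z(L₀,…,L₀) good, so that Φ=0. Then there are deterministic steps k_L→∞ such that (L,…,L) is established at step k_L for every L≥L₀. This holds with probability tending to 1 as L₀→∞.

For an active notion, both species are present whenever a zonotope is established. A single AB site fills any given box with positive probability. So the process survives.

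For a vacant notion, start from all AB. At time 1 there is almost surely an empty translate of any given box. Grow zonotopes from one such translate. For large L they contain B(0,2Rh).

If the origin is occupied at step k_L+h, then either that point is j₀-fast or its ancestors cross [k_L,k_L+h]. When (L,…,L) is established at step k_L, this has conditional probability o(1). Letting L→∞ and then L₀→∞ gives ρ(λ)=0. ∎

**Proof of Theorem 1.** Propositions 5 and 12 give

$$\lambda_c\le\lambda_*+\theta_0/n,\qquad \lambda_e\ge\lambda_*-\theta_0/n .$$

Proposition 8, with any fixed kernel, gives λ_e≤λ_*+C/n and λ_c≥λ_*−C/n.

Both critical values are nondecreasing in μ and at most λ_CP. Since λ_CP→1 as d→∞, and λ_*→1 as μ↑1/2, the statement for μ≥1/2 follows. ∎

## 6. The threshold depends on the direction

It remains to find two kernels with different values of I(J).

### 6.1 A criterion

For u,u′∈[0,u_*] put

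$$H(u,u')=\frac{G(\phi^{-1}u,\phi^{-1}u')}{\phi'(\phi^{-1}u)},\qquad \kappa(u,u')=\partial_2H(u,u')-\partial_2H(u',u),$$

$$\Delta=\kappa(0,u_*)-\frac1{u_*}\int_0^{u_*}\big(\kappa(0,u)-\kappa(u_*,u)\big)\,du .$$

**Lemma 13.** If Δ≠0, then I is not constant on kernels.

*Proof.* Let F be the distribution function of J. Let X=w^{−1}, normalized by X(u_*/2)=0, and put Π(u,u′)=F(X(u)−X(u′)). Then Π(u,u′)+Π(u′,u)=1, and (12) gives

$$\int\Pi(u,u')\,du'=m(u),\qquad V(u)=\iint_{r<u<r'}\Pi(r,r')\,dr\,dr'.\tag{18}$$

Integration by parts gives I(J)=∫H(u,0)du+∬∂₂H·Π. Hence, for two kernels,

$$I(J_1)-I(J_2)=\tfrac12\iint\kappa\,(\Pi_1-\Pi_2).\tag{19}$$

**Two-scale kernels.** Fix kernels J⁰ and J̃, with distribution functions F⁰ and F̃, and fix a small ε>0. Take

$$J=(1-\varepsilon)\,\eta^{-1}J^0(\cdot/\eta)+\varepsilon\tilde J,\qquad \eta\to0 .$$

If X(u+h)−X(u−h) exceeds the radius of the support of J, then (18) gives V(u)≤2h. So X is locally bounded, uniformly in η.

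Along a subsequence, X converges pointwise to a monotone function X̄, and F⁰((X(u)−X(u′))/η) converges weak-* to some Π⁰. Put

$$\tilde\Pi(u,u')=\tilde F(\bar X(u)-\bar X(u')),\qquad S(u)=\int\tilde\Pi(u,u')\,du',\qquad V_\varepsilon(u)=V(u)+\varepsilon u^2/2 .$$

From (18),

$$V_\varepsilon(u)-\varepsilon\int_0^uS=(1-\varepsilon)\iint_{r<u<r'}\Pi^0\ \ge0.\tag{20}$$

Where (20) is positive, the same support argument shows that the increments of X/η are locally bounded. There X̄ and S are locally constant. Since S is nondecreasing, ε∫₀^uS is the convex envelope of V_ε. In particular, S does not depend on J̃.

For small ε, the envelope differs from V_ε on a single interval (u₁,u₂), which we call the *core*. The common tangent condition gives

$$u_1\sim\frac{\varepsilon u_*}{2V''(0)},\qquad u_*-u_2\sim\frac{\varepsilon u_*}{2V''(u_*)} .$$

Call the two remaining intervals the *rims*. By (20), Π⁰(u,u′)=1{u>u′} almost everywhere, unless both points lie in the core. On the core, X̄=0. Along a further subsequence X/η→X̂ there, and Π⁰=F⁰(X̂(u)−X̂(u′)).

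Now take two choices J̃₁,J̃₂. The difference Π⁰₁−Π⁰₂ is antisymmetric, is supported on the core squared, and has zero row integrals. So, with g=arctan(X̂₁−X̂₂),

$$\iint(\Pi_1^0-\Pi_2^0)(u,u')\,(g(u)-g(u'))\,du\,du'=0 .$$

The integrand is positive wherever Π⁰₁≠Π⁰₂. Hence Π⁰₁=Π⁰₂ almost everywhere. Therefore (19) converges to (ε/2)∬κD, where D=Π̃₁−Π̃₂.

**Only the rims contribute.** The function D is antisymmetric and has zero row integrals. Let κ̄(u) be the average of κ(u,·) over the core. We may replace κ by

$$\tilde\kappa(u,u')=\kappa(u,u')-\bar\kappa(u)+\bar\kappa(u') .$$

The average of κ̃(u,·) over the core is zero, and D(u,·) is constant on the core. So only pairs of rim points contribute. On a single rim κ̃=O(ε). From the left rim to the right rim, κ̃=Δ+O(ε).

On the rims, u_*F̃(X̄(u))=V_ε′(u)/ε+O(ε). Let u be uniform on the left rim. As ε→0, F̃(X̄(u)) becomes uniform on (0,1/2). On the right rim it becomes uniform on (1/2,1). Hence the average of Π̃ over left rim × right rim tends to

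$$\beta(\tilde J)=\mathbb P(W_0>|W_1|+|W_2|),$$

where the W_i are independent with density J̃. The limit of (19) is therefore

$$\varepsilon\,u_1(u_*-u_2)\big[(\beta(\tilde J_1)-\beta(\tilde J_2))\,\Delta+o(1)\big]\qquad(\varepsilon\to0).$$

For J̃₁ close to a uniform density, β is close to 1/12. For J̃₂ concentrated near ±1, β is close to 0. Taking ε small, and then η small, proves the lemma. ∎

### 6.2 Verification of the criterion

**Lemma 14.** Δ≠0 for all but finitely many μ∈(0,1/2).

*Proof.* Put 𝒦(α,α′)=∂₂G(α,α′)−∂₂G(α′,α). Since φ′(0)=1,

$$u_*\Delta=\frac{u_*\mathcal K(0,\alpha_*)}{\phi'(\alpha_*)}-\int_0^{\alpha_*}\mathcal K(0,\alpha)\,d\alpha+\frac1{\phi'(\alpha_*)}\int_0^{\alpha_*}\mathcal K(\alpha_*,\alpha)\,d\alpha.\tag{21}$$

The number α_* is a simple root of ∫₀¹t(1−t)φ″(tα)dt=0. At μ=1/2 this equation has the simple root α=0, because φ″(0)=0 and φ‴(0)=−12. So α_*, and hence (21), is analytic in μ on a neighbourhood of (0,1/2]. It suffices to show that Δ≠0 for all small μ.

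**A formula for G.** Reversibility gives π(Q_sf)=−Cov_π(s,Q^αf)/α. So if f and f′ are eigenfunctions of −Q^α and −Q^{α′}, with positive eigenvalues r and r′, then

$$\chi(f,f')=\frac{r/\alpha+r'/\alpha'}{r+r'}\sum_s\mathrm{Cov}_\pi(s,f)\,\mathrm{Cov}_{\pi'}(s,f').$$

The function a−b has eigenvalue 1+α and variance 2μα/Y. On functions of σ, the two nonzero eigenvalues r₁<r₂ have sum 1+2μ+3α and product 2Y. Let σ₁,σ₂ be the corresponding components of σ−2φ.

The increments of ζ from σ=0 to 1, and from σ=1 to 2, are (μ+α)/(2Y) and (1+α)/(2Y). Thus f=(Q_a+Q_b)ζ takes the values (μ+α)/Y, (1+α)/(2Y), 0 at σ=0,1,2. Also (Q_a−Q_b)ζ=−(1+α)(a−b)/(2Y).

Write α=√μ z and α′=√μ z′. On r_j, B_j, Y and y, a prime denotes evaluation at α′. Then

$$\mu G=\frac14\sum_{i,j=1}^2\frac{r_iz'+r_j'z}{r_i+r_j'}A_iB_j'-\frac{\mu^3(1+\alpha)(\alpha+\alpha'+2\alpha\alpha')}{2Y^2Y'(2+\alpha+\alpha')},\tag{22}$$

where A_i=μCov(σ_i,f)/α and B_i=√μ Var(σ_i)/α. Computing covariances and Dirichlet forms gives

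$$A_1+A_2=\frac{\mu^2(1+\alpha)}{Y^2}-\frac{2\mu\phi\phi'}{\alpha},\qquad r_1A_1+r_2A_2=\frac{\mu^2(1-2\mu-2\alpha-\alpha^2)}{Y^2},$$

$$B_1+B_2=2\sqrt\mu\,\phi',\qquad r_1B_1+r_2B_2=\frac{2\mu^{3/2}(1+\alpha)}{Y}.$$

**The limit μ→0.** Put y=1+z². The quantities Y/μ, r₁/μ, r₂, A_i and B_i are analytic in (√μ,z) near {0}×[0,∞). Their limits are

$$Y/\mu\to y,\qquad r_1/\mu\to2y,\qquad r_2\to1,$$

$$A_1\to-\frac{4z^2}{y^3},\qquad A_2\to\frac1{y^2},\qquad B_1\to\frac{4z}{y^2},\qquad B_2\to0 .$$

So (22) converges, in C¹ on compact sets, to

$$G_0(z,z')=\frac{z'}{y'^2}\Big(\frac{z'}{y^2}-\frac{4z^2(yz'+y'z)}{y^3(y+y')}\Big).$$

Also φ(√μ z)→φ₀(z)=z²/y. The ratio α_*/√μ tends to the positive root z_*=1.51… of 2(z−arctan z)=z³/(1+z²). In particular λ_*/√μ→z_*+1/z_*, as stated in Section 1.

Differentiating G₀ gives

$$\partial_2G_0(0,z)-\partial_2G_0(z,0)=\frac{2z(1-z^2)}{y^3}+\frac{4z^3}{y^3(y+1)}=\phi_0'(z)\,q(z),\qquad q(z)=\frac{2-z^2}{2+z^2}.$$

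The last term of (21) is O(μ^{−1/2}). Therefore

$$\mu\,u_*\Delta\ \longrightarrow\ \int_0^{z_*}\big(q(z_*)-q(z)\big)\,\phi_0'(z)\,dz<0,$$

because q is strictly decreasing. ∎

**Proof of Theorem 2.** By Lemmas 13 and 14, for all but finitely many μ there are kernels with θ(J₁)<θ(J₂). Choose θ(J₁)<θ₁<θ₂<θ(J₂). Proposition 8 with J₁ gives ρ=u_*+o(1) at both θ₁ and θ₂. With J₂ it gives extinction from finite configurations at θ₂. Monotonicity in λ extends both statements to the whole interval. Hence λ_c−λ_e≥(θ₂−θ₁)/(2d), and Theorem 1 gives the matching upper bound. ∎
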